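\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tGa}{\widetilde{\Gamma}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
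\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}

\title{On the Lefschetz hyperplane theorem for twisted divisor class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Grothendieck-Lefschetz theorem does not extend to divisor class groups of Azumaya algebras, however large the dimension and however general the hyperplane section: both injectivity and surjectivity fail. For every $d$, we construct a smooth projective complex variety with a Brauer class and a line bundle that is not the determinant of a twisted complex of rank zero, but becomes one on every smooth subvariety of dimension at most $d$. The obstruction comes from the equivariant topological $K$-theory of a Severi-Brauer variety.
\end{abstract}

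\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex variety, and let $\A$ be an Azumaya algebra on $X$. For a prime divisor $D \subset X$, let $\ind_D(\A)$ denote the index of $\A$ at the generic point of $D$. The \emph{twisted divisor class group} is
$$
\Cl(X, \A) := \Div(X, \A) \,/\, \dv \Nrd(\A_{\C(X)}^\times), \qquad \text{where} \quad \Div(X, \A) := \bigoplus_D \ind_D(\A)\Z \cdot D.
$$
It is the codimension one case of the twisted Chow groups of Kahn-Levine (\cite{KL}). It comes with a map $\det : \Cl(X, \A) \to \Pic(X)$ that sends a divisor to its line bundle, and it has the following properties:
\begin{itemize}
\item[(1)] $\Cl(X, \A)$ depends only on the Brauer class of $\A$,
\item[(2)] $\det$ becomes an isomorphism when the period of $\A$ is inverted, and
\item[(3)] the image of $\det$ consists of the determinants of twisted perfect complexes of rank zero.
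\end{itemize}

Hartshorne asked in \cite{hartshorne} whether cycles of small codimension obey a Lefschetz hyperplane theorem, and Nori conjectured in \cite{nori} that, with rational coefficients, they obey a stronger one on very general complete intersections of large degree. The model for both is the case of divisors:

\begin{thm}[\cite{SGA2} Expos\'e XII]
\label{GL}
Let $X$ be a smooth ample divisor in a smooth projective complex variety $Y$. If $\dim X \ge 3$, then $\Pic(Y) \to \Pic(X)$ is an isomorphism.
\end{thm}

By property (2), the restriction map $\Cl(Y, \A) \to \Cl(X, \A)$ is then an isomorphism away from the period of $\A$. In this article, we ask whether it is an isomorphism integrally, perhaps once $\dim X$ exceeds some bound depending on the period and $X$ is very general of large degree. We show that the answer is no. The source of the failure is the following consequence of the Tsen-Lang theorem, due to Matzri:

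\begin{thm}[\cite{matzri}]
\label{matzri}
Let $p$ be a prime and $K$ a field of transcendence degree $d \ge 1$ over $\C$. Every Brauer class of period $p$ over $K$ is a sum of at most $p^{d-1} - 1$ symbols of degree $p$. In particular, its index is bounded in terms of $p$ and $d$.
\end{thm}

Our main result is:

\begin{thm}
\label{main}
Let $p$ be a prime, and let $d \ge 3$. There exist a smooth projective complex variety $Y$ of dimension $n > d$, an Azumaya algebra $\A$ on $Y$ of period $p$ whose degree $r$ is a power of $p$, and a basis $L, H$ of $\Pic(Y) \cong \Z^2$ such that:
\begin{enumerate}
\item[(1)] The image of $\det : \Cl(Y, \A) \to \Pic(Y)$ is generated by $L^{p}$ and $H^{r}$.
\item[(2)] For every smooth projective variety $X$ of dimension at most $d$ and every morphism $f : X \to Y$, the image of $\det : \Cl(X, f^*\A) \to \Pic(X)$ contains $f^*L$.
\end{enumerate}
Consequently, in every chain $Y = Y_n \supset Y_{n-1} \supset \cdots \supset Y_d$ of smooth ample divisors, one of the maps $\Cl(Y_{j+1}, \A)/p \to \Cl(Y_j, \A)/p$ is not surjective.
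\end{thm}

In geometric terms, $Y$ and $Y_d$ have the same Picard group, and every prime divisor on $Y$ whose function field splits $\A$ is divisible by $p$ in this group; yet $Y_d$ always contains a prime divisor that splits $\A$ and is not divisible by $p$. We also show that surjectivity fails in any prescribed dimension, and that injectivity fails too:

\begin{thm}
\label{second}
Let $p$ be a prime, and let $d \ge 3$.
\begin{enumerate}
\item[(1)] There is a smooth projective complex variety $Y$ of dimension $d + 1$, with an Azumaya algebra $\A$ of period $p$, such that $\Cl(Y, \A) \to \Cl(X, \A)$ is not surjective for any smooth ample divisor $X \subset Y$.
\item[(2)] There is a smooth projective complex variety $Y$ of dimension $d+2$, with an Azumaya algebra $\A$ of period $p$ and a class $z \in \Cl(Y, \A)$ of order $p$, such that $z|_{X_2} = 0$ for every chain $Y \supset X_1 \supset X_2$ of smooth ample divisors.
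\end{enumerate}
\end{thm}

We sketch the proof of Theorem \ref{main}. The variety $Y$ approximates the classifying space of $\GL_r/\mu_p \times \Gm$, and $L$ is the determinant of the tautological twisted bundle $V$. We turn twisted classes on $Y$ into untwisted classes on the Severi-Brauer variety of $\A$, where the Atiyah-Segal completion theorem applies. This shows that a twisted class of rank zero has the determinant of a virtual representation, which gives (1). For (2), we take $r$ larger than Matzri's bound. On $X$, the rank of $V$ can then be cancelled against $p$ copies of a smaller twisted sheaf, and this does not change the determinant modulo $p$.

\begin{rem}
The question answered here is the twisted form of Hartshorne's question in codimension one; we do not know of a place where it has been posed in print. We fall short of a more important goal, a failure of the same kind for ordinary Chow groups (Question \ref{question}). Our examples also have no bearing on the conjectures with rational coefficients.
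\end{rem}

\begin{rem}
The closest earlier work we know is that of Karpenko (\cite{karpenko}), who computes cycles on Severi-Brauer varieties of generic algebras by means of Chern classes, and of Antieau-Williams (\cite{AW}), who obstruct twisted sheaves using the topology of approximations to classifying spaces. The passage from twisted to untwisted classes through a Severi-Brauer variety is due to Quillen (\cite[Section 8]{quillen}), and it is used in equivariant topological $K$-theory by Brown-Moulinos (\cite{BM}). The degenerations in the proofs of Lemma \ref{extremal} and Theorem \ref{second}(2) are variants of an argument of Gabber (\cite[Appendix]{CT}).
\end{rem}

\section{Background on class groups of Azumaya algebras}
\label{background}

Let $X$ and $\A$ be as in the introduction, and let $F = \C(X)$. Denote by $K_0(X, \A)$ the Grothendieck group of coherent right $\A$-modules. Since $X$ is smooth, this is also the Grothendieck group of locally projective modules, so it is contravariant in $X$ and is a module over $K_0(X)$. The \emph{rank} of an $\A$-module is its rank over $\OO_X$ divided by $\deg \A$. The image of $\rk : K_0(X, \A) \to \Z$ is $\ind(\A_F)\Z$.

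Let $F^i \subset K_0(X, \A)$ be the subgroup generated by modules supported in codimension at least $i$. Then $F^1$ is the kernel of $\rk$. A torsion module $\M$ determines the element
$$
\sum_D \frac{\operatorname{length}_{\OO_{X,D}} (\M_D)}{\deg \A} \cdot D
$$
of $\Div(X, \A)$. Localization and d\'evissage (\cite[Section 5]{quillen}) identify $F^1/F^2$ with the cokernel of the boundary map
$$
K_1(\A_F) \to \bigoplus_D K_0(\A_{\C(D)}) = \Div(X, \A).
$$
This map is $\dv \circ \Nrd$, because left multiplication by $a$ on $\A_F$ has determinant $\Nrd(a)^{\deg \A}$. Thus
\begin{equation}
\label{graded}
\Cl(X, \A) = F^1/F^2.
\end{equation}

Let $\pi : P \to X$ be the Severi-Brauer variety of $\A$. There is a vector bundle $\J$ on $P$ with $\pi^*\A \cong \End(\J)$, and the exact functor $\M \mapsto \pi^*\M \otimes_{\pi^*\A} \J$ induces a rank-preserving map
$$
\Phi : K_0(X, \A) \to K_0(P).
$$
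If a torsion module $\M$ has divisor $\sum n_D D$, then its image has length $n_D$ along $\pi^{-1}(D)$. Therefore
\begin{equation}
\label{det}
\det \Phi(x) = \pi^* \det(x) \qquad \text{for all } x \in F^1.
\end{equation}
Since $\pi^*$ is injective on Picard groups, \eqref{det} characterizes $\det(x)$.

\begin{lem}
\label{filtration}
\text{ }
\begin{enumerate}
\item[(1)] If $N$ is a line bundle on $X$, then $([N] - 1) F^i \subset F^{i+1}$.
\item[(2)] If $\iota : X' \to X$ is the inclusion of a smooth connected divisor, then $\iota^*$ preserves the subgroups $F^i$. The induced map $\Cl(X, \A) \to \Cl(X', \A)$ commutes with $\det$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $F^i$ is generated by $\A|_Z$-modules $\M$, where $Z \subset X$ is integral of codimension at least $i$. The modules $\M$ and $\M \otimes N$ are isomorphic on a dense open subset of $Z$, so (1) follows from localization.

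If $Z \not\subset X'$, then $\iota^*[\M]$ is supported on $Z \cap X'$, which has codimension at least $i$ in $X'$. If $Z \subset X'$, then $\iota^*[\M] = (1 - [\OO(-X')])[\M]$, and we apply (1) on $X'$. The last assertion follows from \eqref{det}, as $\Phi$ commutes with pullback.
\end{proof}

The map in Lemma \ref{filtration}(2) is the restriction map that appears in our theorems.

\section{Brauer classes of maximal index}

Fix a prime $p$. For $d \ge 1$, let $p^{e(d)}$ be the largest index of a $p$-torsion Brauer class over the function field of a complex variety of dimension at most $d$. It is finite by Theorem \ref{matzri}, and $e(1) = 0$. Purely transcendental extensions preserve the index, so the maximum is attained in dimension exactly $d$.

We will use the discriminant avoidance theorem of de Jong-Starr (\cite{dJS}), in the following form. Let $G$ be a complex reductive group acting on a projective variety $Z$ with an ample $G$-linearized line bundle. Suppose that, for every $G$-torsor over a proper $d$-dimensional variety over an algebraically closed extension of $\C$, the associated bundle with fiber $Z$ has a rational section. Then the twist of $Z$ by any $G$-torsor over the function field of a $d$-dimensional complex variety has a rational point.

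\begin{lem}
\label{extremal}
\text{ }
\begin{enumerate}
\item[(1)] $e(d+1) > e(d)$ for all $d \ge 1$.
\item[(2)] For $d \ge 2$, there is a smooth projective complex variety $W$ of dimension $d$ with an Azumaya algebra of period $p$ whose index over $\C(W)$ is $p^{e(d)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a $d$-dimensional function field $K$ and a division algebra $\Delta$ over $K$ of degree $p^{e(d)}$ whose class is $p$-torsion. Set
$$
\Omega = \bigcup_m \C((q^{1/m})), \qquad M = \bigcup_m K((q^{1/m})).
$$
The field $\Omega$ is abstractly isomorphic to $\C$, and the compositum $K' = K\Omega \subset M$ is a $d$-dimensional function field over $\Omega$. Pick $g \in K \setminus \C$. As $q$ is transcendental over $\C$, the function $1 + qg$ has a simple zero along some divisor, and so it is not a $p$-th power in $K'$. It is a $p$-th power in $M$. Hence $K'' = K'((1 + qg)^{1/p})$ is a cyclic extension of degree $p$ contained in $M$. Since $\Delta_M$ is a division algebra, so is $\Delta_{K''}$. By the index formula for complete fields (\cite[Theorem 5.15]{JW}), the algebra $\Delta \otimes (1 + qg, s)_p$ has index $p \cdot \ind(\Delta_{K''}) = p^{e(d) + 1}$ over $K'((s))$, and hence also over $K'(s)$. This proves (1).

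Suppose (2) is false, and put $r = p^{e(d)}$; by (1), $p$ divides $r$. By resolution of singularities and the Lefschetz principle, every Azumaya algebra with $p$-torsion class on a proper $d$-dimensional variety over an algebraically closed field of characteristic zero then has generic index dividing $r/p$. Let $G = \GL_r/\mu_p$ act on the Grassmannian $Z$ of $(r/p)$-planes in $\C^r$. A $G$-torsor determines an Azumaya algebra of degree $r$ with $p$-torsion class, and, over a field, the twist of $Z$ has a point if and only if the index of this algebra divides $r/p$. The boundary map of
$$
1 \to \Gm \to G \to \PGL_r \to 1
$$
sends an algebra to $p$ times its Brauer class, so $\Delta$ comes from a $G$-torsor. Discriminant avoidance now shows that $\ind(\Delta)$ divides $r/p$, a contradiction.
\end{proof}

\section{Projective approximations to classifying spaces}
\label{approximation}

Let $r > 1$ be a power of $p$, and set
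$$
G_0 = \GL_r/\mu_p, \qquad \tG = \GL_r \times \Gm, \qquad G = \tG/\mu_p = G_0 \times \Gm.
$$
The groups $G$ and $\tG$ have the same character group $X^*$. It is free on the determinant $\delta$ of the first factor and the identity character $\lambda$ of the second. The next lemma is a form of the Godeaux-Serre construction for reductive groups (compare \cite{ekedahl}); we include the argument.

\begin{lem}
\label{GS}
For every $n \ge 3$, there is a smooth projective variety $Y$ of dimension $n$ with a $G$-torsor $T \to Y$ such that $T$ is $(n-1)$-connected. The induced map $X^* \to \Pic(Y)$ is an isomorphism.
\end{lem}

\begin{proof}
Embed $G_0$ as a closed orbit in a representation $R_1$. The set $R_1^\circ$ of vectors with closed orbit and trivial stabilizer is then open and nonempty. Let $R_0 = R_1 \oplus \C$, with $\Gm$ acting by scalars, and let $B \subset R_0$ be the complement of $R_1^\circ \times \C^\times$. Fix $N > n + \dim G_0$, and put $R = R_0^{\oplus N}$ and $U = R \setminus B^N$. Each point of $U$ is stable for $G_0$ and has trivial stabilizer in $G$, since this is true of one of its coordinates. As $B^N$ has codimension at least $N$, the space $U$ is $(2N - 2)$-connected.

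The quotient $U/G$ is a smooth open subset of the projective variety $Q = \PP(R)/\!/G_0$. Its complement has dimension at most $\dim R - 1 - N$, and hence codimension greater than $n$. A general $n$-dimensional linear section $Y$ of $Q$ is therefore smooth and contained in $U/G$. By the Lefschetz theorem for smooth quasi-projective varieties (\cite[Part II, Section 1.2]{GM}), the inclusion $Y \to U/G$ is $n$-connected. So the preimage $T \subset U$ of $Y$ is $(n-1)$-connected.

In particular, $H^1(Y, \Z) = 0$ and $H^2(Y, \Z) = H^2(BG, \Z) = X^*$. The first equality shows that $\Pic(Y)$ injects into $H^2(Y, \Z)$, and the last assertion follows from the second.
\end{proof}

Let $\tGa = U(r) \times U(1)$ and $\Gamma = \tGa/\mu_p$ be the standard maximal compact subgroups of $\tG$ and $G$. Write $V = \C^r$ for the standard representation of $\GL_r$ and $Z = \PP(V)$ for its space of lines. We say that a $\tG$- or $\tGa$-equivariant sheaf on a space with trivial $\mu_p$-action has \emph{weight $j$} if each $\zeta \in \mu_p$ acts on it by $\zeta^j$. Thus $V$ has weight $1$, and $\xi = \OO_Z(1)$ has weight $-1$. By the equivariant projective bundle theorem (\cite[Proposition 3.9]{segal}), for every compact $\Gamma$-space $S$ we have
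\begin{equation}
\label{bundle}
KU^0_{\tGa}(S \times Z) = \bigoplus_{j = 0}^{r-1} KU^0_{\tGa}(S) \cdot \xi^j,
\end{equation}
and $KU^0_\Gamma(S \times Z)$ is the summand of weight zero.

Let $E_m$ be the $m$-fold join of $\Gamma$. The Atiyah-Segal theorem (\cite[Theorem 2.1]{AS}) says that the maps $KU^0_\Gamma(Z)/I^m KU^0_\Gamma(Z) \to KU^0_\Gamma(E_m \times Z)$, where $I$ is the augmentation ideal of the representation ring, form a pro-isomorphism. In particular, there is an integer $m \ge 3$ such that
\begin{equation}
\label{completion}
\operatorname{im}\big(KU^0_\Gamma(E_m \times Z) \to KU^0_\Gamma(E_3 \times Z)\big) \subset \operatorname{im}\big(KU^0_\Gamma(Z) \to KU^0_\Gamma(E_3 \times Z)\big).
\end{equation}

\section{The restriction map}

\subsection{Determinants of twisted classes on the approximations}
\label{determinants}

We keep the notation of Section \ref{approximation}. Fix $m$ as in \eqref{completion}, and let $T \to Y$ be as in Lemma \ref{GS}, with $n > \dim E_m$. Let $L$ and $H$ be the line bundles on $Y$ given by $\delta$ and $\lambda$, and let $\A$ be the Azumaya algebra associated to the $G$-algebra $\End(V)$. Its class is $p$-torsion, because $V^{\otimes p}$ is a representation of $G$.

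Pulling back to $T$ and tensoring with $V$ over $\End(V)$ identifies right $\A$-modules with $\tG$-equivariant sheaves of weight one on $T$, preserving ranks. We write $\widetilde{x}$ for the equivariant class that corresponds to $x \in K_0(Y, \A)$. The Severi-Brauer variety of $\A$ is $(T \times Z)/G$, with $\J = V \otimes \xi$, and so
\begin{equation}
\label{phi}
\Phi(x) = \widetilde{x} \cdot \xi.
\end{equation}
If $x$ has rank zero, then \eqref{det} and \eqref{phi} show that $\det(x)$ is the descent of the equivariant line bundle $\det(\widetilde{x})$. All of this remains true after pulling $T$ back to another smooth projective variety.

\begin{lem}
\label{representations}
Let $\rho$ be a virtual representation of $\tG$ of weight one and dimension zero. Then $\det \rho$ lies in the subgroup of $X^*$ generated by $\delta^p$ and $\lambda^r$.
\end{lem}

\begin{proof}
Let $\sigma$ be an irreducible representation of weight one, and write $\det \sigma = \delta^a \lambda^b$. A central element $(t \cdot 1, s)$ acts on $\sigma$ by $t^w s^c$, where $w \equiv 1 \pmod p$. Taking determinants, we get $ra = w \dim \sigma$ and $b = c \dim \sigma$. Since $w$ is prime to $r$, it follows that $r$ divides $\dim \sigma$. Thus
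$$
a \equiv (\dim \sigma)/r \pmod p, \qquad b \equiv 0 \pmod r.
$$
Both congruences are additive in $\sigma$.
\end{proof}

\begin{thm}
\label{image}
The image of $\det : \Cl(Y, \A) \to \Pic(Y)$ is generated by $L^p$ and $H^r$.
\end{thm}

\begin{proof}
The Adams operation $\psi^{p+1}$ preserves ranks, raises determinants to the power $p + 1$, and multiplies weights by $p+1$. Hence $\psi^{p+1}[V] - [V]$ and $[V \otimes \lambda] - [V]$ are classes of weight one and rank zero. Their determinants are $L^p$ and $H^r$.

Conversely, let $x \in K_0(Y, \A)$ have rank zero, and let $\chi \in X^*$ correspond to $\det(x)$. Since $\Gamma$ acts freely on $E_m$ and $T$ is $(n-1)$-connected, obstruction theory gives a $\Gamma$-equivariant map $E_m \to T$. The pullback of $\Phi(x)$ is a class in $KU^0_\Gamma(E_m \times Z)$. By \eqref{completion}, \eqref{phi}, and \eqref{bundle} for a point, its restriction to $E_3 \times Z$ has the form
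$$
\widetilde{x} \cdot \xi = \sum_{j = 0}^{r-1} \rho_j \cdot \xi^j,
$$
where $\rho_j$ is a virtual representation of weight $j$. Applying \eqref{bundle} with $S = E_3$, we conclude that $\widetilde{x} = \rho_1$ in $KU^0_{\tGa}(E_3)$. So $\rho_1$ has dimension zero, and $\chi$ and $\det \rho_1$ define isomorphic equivariant line bundles on $E_3$. The space $E_3$ is simply connected, so the map $X^* = H^2(B\tGa, \Z) \to H^2_{\tGa}(E_3, \Z)$ is injective. Thus $\chi = \det \rho_1$, and Lemma \ref{representations} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $r = p^{e(d) + 1}$; by Lemma \ref{extremal}(1), $p^2$ divides $r$. Let $Y$, $\A$, $L$, and $H$ be as in Section \ref{determinants}, with $n > d$. Part (1) is Theorem \ref{image}. It implies that the Brauer class of $\A$ is nonzero, so the period is exactly $p$.

Let $f : X \to Y$ be as in (2). The generic index of $f^*\A$ divides $p^{e(d)} = r/p$, so there is a $\tG$-equivariant class $v$ on $T \times_Y X$ of weight one and rank $r/p$. The class
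$$
\big([V] - p v\big) + \big(\psi^{p+1} v - v\big)
$$
has weight one and rank zero, and its determinant is $\delta \otimes (\det v)^{-p} \otimes (\det v)^{p} = \delta$. This proves (2).

Finally, consider a chain $Y = Y_n \supset \cdots \supset Y_d$. By Theorem \ref{GL}, $\Pic(Y) \cong \Pic(Y_d)$. The map $\Cl(Y, \A)/p \to \Pic(Y)/p$ is zero by (1), whereas the image of $\Cl(Y_d, \A)/p \to \Pic(Y_d)/p$ contains the nonzero class of $L$ by (2). Since $\det$ commutes with restriction, the composition $\Cl(Y, \A)/p \to \Cl(Y_d, \A)/p$ is not surjective.
\end{proof}

The geometric statement that follows Theorem \ref{main} is a restatement of the last paragraph. Indeed, each $\ind_D(\A)$ is a power of $p$, so the image of $\det$ in $\Pic/p$ is spanned by the prime divisors that split $\A$.

\subsection{Proof of Theorem \ref{second}}

\begin{proof}
We begin with (1). By Lemma \ref{extremal}(2), there is a smooth projective variety $W$ of dimension $d$ with an Azumaya algebra $\B$ of period $p$ and index $p^{e(d)}$. Let $Y = W \times \PP^1$, and let $\A$ be the pullback of $\B$. If a prime divisor $D \subset Y$ has degree $k > 0$ over $W$, then $p^{e(d)}$ divides $k \cdot \ind_D(\A)$. So every line bundle in the image of $\Cl(Y, \A)$ has degree divisible by $p^{e(d)}$ on the fibers of $Y \to W$.

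Let $X \subset Y$ be a smooth ample divisor. The prime divisors on $X$ have dimension $d - 1$, so the image of $\Cl(X, \A)$ contains $p^{e(d-1)}\Pic(X)$. In particular, it contains the pullback of $\OO_{\PP^1}(p^{e(d-1)})$. Since $\Pic(Y) \cong \Pic(X)$ and $e(d-1) < e(d)$, a class with this determinant is not the restriction of a class on $Y$.

We now prove (2). This time, choose $W$ of dimension $d + 1$ and $\B$ of period $p$ and index $r = p^{e(d+1)}$. The pair $(W, \B)$ has a model $(W_0, \B_0)$ over a countable algebraically closed subfield $k \subset \C$. Let $K_0 = k(W_0)$, and let $\Delta$ be the division algebra over $K_0$ in the class of $\B_0$; its degree is a multiple of $r$. Fix a $k$-isomorphism $\C \cong \bigcup_m k((q^{1/m}))$. Let $C$ be the smooth projective complex curve with affine equation
\begin{equation}
\label{curve}
y^p = u(u - q)^{p-1}(u - 1)(u - 1 - q)^{p-1}.
\end{equation}
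The map $u : C \to \PP^1$ is totally ramified over $0$ and $1$, say at $c_0$ and $c_1$. The function $h = u/(u-1)$ thus has divisor $p(c_0 - c_1)$. Let $Y = W \times C$, let $\A$ be the pullback of $\B$, and set
$$
z = r \cdot (W \times c_0) - r \cdot (W \times c_1) \in \Cl(Y, \A).
$$
We have $pz = \dv(h^r) = 0$, since $r$-th powers are reduced norms.

Suppose $z = 0$. Constants are reduced norms, so $h^{r/p}$ is then a reduced norm from $\A_{\C(Y)}$. The right side of \eqref{curve} is congruent to $(u(u-1))^p$ modulo $q$. It therefore has a $p$-th root in $K_0(u)[[q]]$, and $\C(Y)$ embeds in $\bigcup_m K_0(u)((q^{1/m}))$. So $h^{r/p}$ is the reduced norm of a Laurent series in some $q^{1/m}$ with coefficients in the division algebra $\Delta_{K_0(u)}$. Taking leading coefficients, we see that it is a reduced norm from $\Delta_{K_0(u)}$. The same leading coefficient argument over $K_0((u))$ shows that such a reduced norm vanishes at $u = 0$ to an order divisible by $\deg \Delta$. But $h^{r/p}$ vanishes to order $r/p$. This contradiction shows that $z$ has order $p$.

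Let $N$ be the pullback of $\OO_C(c_0 - c_1)$ to $Y$, and let $x \in K_0(Y, \A)$ be the pullback of a class of rank $r$ on $W$. Under \eqref{graded}, $z$ is represented by $([N] - 1)x$. Now let $Y \supset X_1 \supset X_2$ be a chain of smooth ample divisors. As $\dim X_2 = d$ and $e(d) < e(d+1)$, there is a class $v \in K_0(X_2, \A)$ of rank $r/p$, and $x|_{X_2} - pv \in F^1$. By Lemma \ref{filtration}(1),
$$
([N] - 1)x|_{X_2} \equiv p([N] - 1)v \pmod{F^2}.
$$
The relation $[N]^p = 1$ shows that $p([N] - 1)$ is a multiple of $([N] - 1)^2$. The right side therefore lies in $F^2$, again by Lemma \ref{filtration}(1), and $z|_{X_2} = 0$.
\end{proof}

\begin{ex}
If $X$ is a surface, then $\det : \Cl(X, \A) \to \Pic(X)$ is an isomorphism: by the Tsen-Lang theorem, every curve splits $\A$, and every element of $\C(X)^\times$ is a reduced norm. Let $W$ be a surface with a nonsplit Azumaya algebra, and let $X$ be any smooth ample surface in $Y = W \times \PP^1$. The map $\Pic(Y) \to \Pic(X)$ is injective, and, as in the proof of Theorem \ref{second}(1), the pullback of $\OO_{\PP^1}(1)$ to $X$ does not come from $\Cl(Y, \A)$. So the Noether-Lefschetz theorem has no twisted analogue either.
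\end{ex}

\begin{question}
\label{question}
Is there a fixed codimension $i$ such that the restriction map $\CH^i(Y) \to \CH^i(X)$ on ordinary integral Chow groups fails to be an isomorphism for smooth ample divisors $X \subset Y$ of arbitrarily large dimension?
\end{question}

\begin{rem}
We have not been able to answer Question \ref{question}. Our examples depend on a drop in the index of an algebra whose degree is large compared with the period. On the Severi-Brauer variety, the index is the least positive degree of a zero-cycle on the generic fiber, and the codimension of such cycles grows with the degree of the algebra. Twisted class groups detect the drop in codimension one.
\end{rem}

\end{document}
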